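\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Simplicial volume and volume-maximizing packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guth, Braun--Sauer, and Alpert that bounds the simplicial volume of a closed Riemannian $n$-manifold in terms of its volume and the volumes of unit balls in its universal cover. We replace Papasoglu's area-minimizing separating sets by gaps of small positive width, so that only $n$-dimensional volume is used and no stratifications are needed. The proof recovers Alpert's vanishing threshold $\frac{1}{n!}$ and improves her constant $16^n(n!)^2$ to $2^n(2n)!$.
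\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem below.

\begin{theorem}\label{thm:main}
Let $M$ be a Riemannian manifold of dimension $n \geq 1$ that is closed, connected, and oriented, with fundamental group $\Gamma$ and classifying map $\alpha \colon M \to B\Gamma$. Write $V(p,r)$ for the volume of the ball $B(p,r)$ in the universal cover $\Mt$, and assume that $V(p,1) \leq V_1$ for every $p$. Then the simplicial volume of $M$ satisfies
\[
\Vert M \Vert_\Delta \leq 2^n (2n)! \int_M V(p,1)\,dp \leq 8^n (n!)^2 \cdot V_1 \cdot \Vol M.
\]
If $V_1 < \frac{1}{n!}$, then $\alpha_*[M] = 0$ in $H_n(B\Gamma;\mathbb{Q})$, and $\Vert M\Vert_\Delta = 0$.
\end{theorem}

With the bound $16^n(n!)^2 \cdot V_1 \cdot \Vol M$ and the same threshold $\frac{1}{n!}$, this is the main theorem of Alpert in~\cite{alpert22}. Our contribution is the proof; the smaller constant and the integral in place of $V_1 \cdot \Vol M$ are by-products. The first version of the theorem is due to Guth in~\cite{guth11}, whose argument works when $\Gamma$ is residually finite. Braun and Sauer in~\cite{braun21} treat all groups by means of Cantor bundles. Alpert shortens their proof and makes the constants explicit, using the separating sets of Papasoglu~\cite{papasoglu20} in the form given by Nabutovsky~\cite{nabutovsky22}. Her filtrations are also the basis of the later work~\cite{alpert24, zhang26}. In particular, Zhang in~\cite{zhang26} obtains a bound that is polylogarithmic in $V_1$ when the systole is greater than $2$.

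Most of the work in~\cite{alpert22} goes into cutting, refining, and triangulating nested polyhedra of all dimensions, equivariantly over a Cantor set. We avoid these polyhedra altogether. Fix a small $h > 0$, and cover as much volume as possible by uniformly bounded sets at distance at least $h$ from each other. Cover as much as possible of the remainder by a second such family, and continue until there are $n$ families. Comparison with balls shows that the volume left uncovered near $p$ is at most of order $h^n V(p,1)$. On the other hand, the fundamental class is carried by small clusters of uncovered points, and a degree argument shows that a cluster contributes nothing unless its volume is at least about $h^n$. These two facts give the theorem.

To handle an arbitrary group we choose the families at random, with a $\Gamma$-invariant law. This is the role played by the Cantor bundle in~\cite{braun21, alpert22}. But our sets are arbitrary compact sets, so there is no regularity to preserve, and an exactly optimal law exists by compactness. We need no coarea inequality, transversality, Whitney stratification, free Cantor action, or amenable reduction lemma. The covering and coloring arguments at the end of Alpert's proof become a change in the order of integration. We do not address the integer-coefficient refinements in~\cite{braun21, alpert22}.

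Several ingredients are borrowed. Successive minimization and comparison with balls are Papasoglu's method, and gaps of positive width are a continuous counterpart of the vertex separators of Avvakumov, Balitskiy, Hubard, and Karasev in~\cite{abhk21}. Lemma~\ref{lem:form} is a version of the \v{C}ech--de Rham formula, used here as in Gromov's smoothing technique~\cite[Section~2.4]{gromov82}. Lemma~\ref{lem:degree} adapts the degree proof of Besicovitch's cube inequality~\cite{besicovitch52}, and its factor $2^n$ corresponds to the count of rainbow simplices in~\cite[Lemma~4]{alpert22}. The mass transport principle comes from percolation theory~\cite{blps99}, and selecting disjoint balls by coin tosses is a standard device in parallel algorithms~\cite{luby86}.

Section~\ref{sec:prelim} relates simplicial volume to the clusters left uncovered by $n$ families. In Section~\ref{sec:optimal} we choose the families optimally and estimate the uncovered volume. Section~\ref{sec:proof} combines the two to prove Theorem~\ref{thm:main}.

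\section{Preliminaries on simplicial volume}\label{sec:prelim}

In the first subsection we express the value of a cocycle on $\alpha_*[M]$ as the integral of a random differential form. In the second we build such a form from $n$ families of separated sets and estimate it.

Balls are open, $t_+$ means $\max(t,0)$, and $e$ is the identity of $\Gamma$. We fix a smooth triangulation of $M$, lift each open $n$-simplex to $\Mt$, and let $F$ be the union of the lifts. Up to a null set, $F$ is a fundamental domain. If $m \geq 0$ is a measurable function on $\Mt \times \Mt$ with $m(\gamma x, \gamma p) = m(x,p)$ for all $\gamma \in \Gamma$, then we have the \term{mass transport principle}
\begin{equation}\label{eq:transport}
\int_F \int_{\Mt} m(x,p)\,dp\,dx = \int_F \int_{\Mt} m(x,p)\,dx\,dp,
\end{equation}
because both sides equal $\sum_\gamma \int_{F \times \gamma F} m$.

Lipschitz functions are differentiable almost everywhere, and we use two other standard facts about them (see~\cite[4.1.14, 4.1.25, 4.1.26]{federer69}). The first is Stokes' formula on a simplex,
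\[
\int_{\Delta^q} df_1 \wedge \cdots \wedge df_q = \int_{\partial \Delta^q} f_1\, df_2 \wedge \cdots \wedge df_q.
\]
The second is the \term{degree formula}: if $C \subseteq \Mt$ is open and bounded, and a Lipschitz map $(f_1,\ldots,f_n) \colon \Mt \to [0,1]^n$ sends $\partial C$ into the boundary of the cube, then $\int_C df_1 \wedge \cdots \wedge df_n$ is the degree of its restriction to $C$ over the interior of the cube. In particular this integral is an integer, and it is unchanged by homotopies that preserve the boundary condition.

\subsection{Cocycles and partitions of unity}

The \term{simplicial volume} $\Vert M \Vert_\Delta$ is the infimum of $\sum_i \abs{a_i}$ over real singular cycles $\sum_i a_i\sigma_i$ representing $[M]$. We work with its dual description. The real homology of $B\Gamma$ is computed by the $\Gamma$-coinvariants of the \term{standard complex}, which has basis $\Gamma^{q+1}$ in degree $q$ and boundary
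\[
\partial(y_0,\ldots,y_q) = \sum_{j=0}^q (-1)^j (y_0,\ldots,\widehat{y_j},\ldots,y_q).
\]
A \term{cocycle} is a function $c \colon \Gamma^{n+1} \to \mathbb{R}$, not necessarily bounded, that is invariant under diagonal left translation and vanishes on boundaries. A class in $H_n(B\Gamma;\mathbb{R})$ is zero if every cocycle vanishes on it.

\begin{theorem}[\cite{gromov82}]\label{thm:duality}
The simplicial volume $\Vert M \Vert_\Delta$ is the supremum of $\abs{\langle c, \alpha_*[M]\rangle}$ over the cocycles $c$ with $\Vert c \Vert_\infty \leq 1$.
\end{theorem}

This is Hahn--Banach duality combined with the isometric isomorphism between the bounded cohomology of $M$ and that of $\Gamma$; see~\cite[Sections~1.1 and~3.1]{gromov82} and~\cite[Theorem~4.1]{ivanov87}. It does not involve the metric, and~\cite{alpert22} also uses it, in the form that $\alpha_*$ preserves the simplicial norm.

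Let $\Gamma$ act continuously on a compact metrizable space $X$. An \term{equivariant partition of unity} over $X$ is a family of continuous functions $\mu_\gamma \colon X \times \Mt \to [0,1]$, indexed by $\gamma \in \Gamma$, such that
\[
\sum_\gamma \mu_\gamma = 1, \qquad \mu_{g\gamma}(g\xi, gx) = \mu_\gamma(\xi,x) \quad \text{for all } g \in \Gamma,
\]
and $\mu_e$ is compactly supported and Lipschitz in $x$, uniformly in $\xi$. Such a family is locally finite. We usually omit $\xi$ from the notation, and $d\mu_\gamma$ is the differential in $x$. Given a cocycle $c$ and equivariant partitions of unity $\mu^1,\ldots,\mu^n$, we define for each $\xi$ an $n$-form on $\Mt$ by
\begin{equation}\label{eq:omega}
\omega = \sum_{y \in \Gamma^n} c(e,y_1,\ldots,y_n)\, d\mu^1_{y_1} \wedge \cdots \wedge d\mu^n_{y_n}.
\end{equation}

\begin{lemma}\label{lem:form}
The form $\omega$ is equivariant, meaning that $g^*\omega(g\xi) = \omega(\xi)$ for all $g \in \Gamma$. If $\E$ denotes expectation for any $\Gamma$-invariant Borel probability measure on $X$, then
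\[
\langle c, \alpha_*[M] \rangle = \E \int_F \omega.
\]
\end{lemma}

\begin{proof}
The cocycle identity for $(e,y_0,y_1,\ldots,y_n)$ writes $c(y_0,y) - c(e,y)$ as a sum of $n$ terms, of which the $k$th does not depend on $y_k$. Because $\sum_\gamma d\mu^k_\gamma = 0$, we can therefore replace $e$ in~\eqref{eq:omega} by any $y_0 \in \Gamma$ without changing $\omega$. Taking $y_0 = g^{-1}$ gives equivariance.

Set $\mu^j = \mu^1$ for $j \leq 0$. For a smooth singular $q$-simplex $\sigma$ in $\Mt$, define
\[
\Phi(\sigma) = \sum_{y_0,\ldots,y_q} \left( \E \int_\sigma \mu^{n-q}_{y_0}\, d\mu^{n-q+1}_{y_1} \wedge \cdots \wedge d\mu^n_{y_q} \right) (y_0,\ldots,y_q),
\]
where the functions are pulled back to $\Delta^q$ before being differentiated. The sum is finite, and $\Phi$ is equivariant because the measure is invariant. In $\partial\Phi(\sigma)$, the terms that omit $y_j$ sum to zero for each $j \geq 1$, again because $\sum_\gamma d\mu^k_\gamma = 0$. The terms that omit $y_0$ sum to $\Phi(\partial\sigma)$, by $\sum_\gamma \mu^{n-q}_\gamma = 1$ and Stokes' formula. For $q=0$ the coefficients sum to $1$.

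Thus $\Phi$ is an augmentation-preserving equivariant chain map from a complex of free $\mathbb{R}\Gamma$-modules to the standard complex, which is acyclic. Any two such maps are equivariantly chain homotopic~\cite[Lemma~I.7.4]{brown82}, so $\Phi$ induces $\alpha_*$. Evaluating $c \circ \Phi$ on the fundamental cycle of our triangulation, and using the first paragraph, gives $\langle c, \alpha_*[M]\rangle = \E \int_F \sum_{y_0} \mu^0_{y_0}\, \omega = \E\int_F \omega$.
\end{proof}

\subsection{Packings and their clusters}\label{sec:packings}

Fix a closed ball $K \subseteq \Mt$ of radius $1 + \diam M$, so that every unit ball lies in a translate of $K$. Fix also parameters
\[
0 < \varepsilon \leq \tfrac14, \qquad 0 < h \leq 1, \qquad \delta = \tfrac12 \varepsilon h, \qquad \ell = h - 2\delta = (1-\varepsilon)h.
\]
A \term{packing} is a family $U = (U_\gamma)_{\gamma\in\Gamma}$ of compact sets $U_\gamma \subseteq \gamma K$, called \term{pieces}, such that $d(U_\beta, U_\gamma) \geq h$ whenever $\beta \neq \gamma$. Pieces may be disconnected or empty; the distance to the empty set is infinite.

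From now on, $X$ is the set of $n$-tuples $\xi = (U^1,\ldots,U^n)$ of packings. The compact subsets of $\gamma K$ form a compact space under Hausdorff distance, with the empty set as an isolated point. The set $X$ is closed in a countable product of these spaces, so it is compact and metrizable. The group acts on it by $(gU)_{g\gamma} = g(U_\gamma)$. Each $\xi \in X$ gives a filtration by open sets
\[
\Mt = Z_n \supseteq Z_{n-1} \supseteq \cdots \supseteq Z_0, \qquad Z_{k-1} = Z_k \setminus \bigcup_\gamma U^k_\gamma.
\]
Let $W \subseteq Z_0$ be the open set of points at distance greater than $\delta$ from every piece of every $U^k$. A \term{cluster} is a connected component of $W$. For a local picture, let the pieces of $U^k$ be slabs in $\mathbb{R}^n$ perpendicular to the $k$th axis, with gaps of width $h$. Then $Z_0$ consists of cubes of side $h$, and the clusters are the concentric cubes of side $\ell$.

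Let $u^k_\gamma(x)$ equal $1$ when $d(x,U^k_\gamma) \leq \delta$, equal $0$ when $d(x,U^k_\gamma) \geq h/2$, and depend linearly on this distance in between. These functions are $(2/\ell)$-Lipschitz, and for fixed $k$ the sets $\{u^k_\gamma > 0\}$ are disjoint. So, almost everywhere,
\begin{equation}\label{eq:gradient}
\sum_\gamma \abs{du^k_\gamma} \leq 2/\ell.
\end{equation}
Choose a smooth partition of unity $(\phi_\gamma)$ on $\Mt$ made of the translates of one compactly supported function, and set
\[
\mu^k_\gamma = u^k_\gamma + \Bigl(1 - \sum_\beta u^k_\beta\Bigr)\phi_\gamma.
\]
Then $\mu^1,\ldots,\mu^n$ are equivariant partitions of unity over $X$, and each cocycle $c$ gives a form $\omega$ by~\eqref{eq:omega}.

\begin{lemma}\label{lem:degree}
For every $\xi \in X$, the form $\omega$ vanishes almost everywhere outside $W$. Let $C$ be a bounded cluster. If $\Vol C < \ell^n$, then $\int_C \omega = 0$. If $\Vert c\Vert_\infty \leq 1$, then $\abs{\int_C \omega} \leq (2/\ell)^n \Vol C$.
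\end{lemma}

\begin{proof}
If $x \notin W$, then $u^k_\beta(x) = 1$ for some $k$ and $\beta$. For this $k$ we have
\begin{equation}\label{eq:vertex}
\mu^k_\gamma(x) = u^k_\gamma(x) \in \{0,1\} \quad \text{for all } \gamma.
\end{equation}
These are extreme values of $\mu^k_\gamma$, so $d\mu^k_\gamma(x)$ is zero whenever it exists. This proves the first statement.

The boundary of $C$ is disjoint from $W$. By~\eqref{eq:vertex}, for each $y \in \Gamma^n$ the straight-line homotopy from $(\mu^1_{y_1},\ldots,\mu^n_{y_n})$ to $(u^1_{y_1},\ldots,u^n_{y_n})$ keeps $\partial C$ in the boundary of $[0,1]^n$. The degree formula shows that
\[
a(y) := \int_C d\mu^1_{y_1} \wedge\cdots\wedge d\mu^n_{y_n} = \int_C du^1_{y_1} \wedge\cdots\wedge du^n_{y_n}
\]
and that $a(y)$ is an integer. The second integral and~\eqref{eq:gradient} give
\begin{equation}\label{eq:degrees}
\sum_y \abs{a(y)} \leq \int_C \prod_{k=1}^n \sum_\gamma \abs{du^k_\gamma} \leq (2/\ell)^n \Vol C.
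\end{equation}
Because $\int_C \omega = \sum_y c(e,y)\,a(y)$, the last statement follows.

The first integral shows that summing $a(y)$ over any one variable $y_k$ gives zero. A nonzero finitely supported function on $\Gamma^n$ with this property is nonzero at $2^n$ or more points. Indeed, at least two values of $y_n$ give nonzero functions of the same kind on $\Gamma^{n-1}$, and induction applies. If $\Vol C < \ell^n$, then~\eqref{eq:degrees} gives $\sum_y\abs{a(y)} < 2^n$, so all the integers $a(y)$ are zero, and $\int_C\omega = 0$.
\end{proof}

\section{Volume-maximizing packings}\label{sec:optimal}

In this section we choose the packings so that $Z_0$ is small. The two lemmas take the place of Lemmas~6 and~7 of~\cite{alpert22} and of their Cantor bundle versions. The basic move is to erase a packing inside a ball $B(p,r)$ and insert the closed ball of radius $r-h$. If the systole of $M$ is greater than $2$, we can do this in all translates of the ball at once. In general the translates overlap, and we make the move in a random disjoint subfamily of them.

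We write $v_k(p,r) = \Vol(Z_k \cap B(p,r))$, which is zero for $r \leq 0$. Metric spheres have volume zero, so $v_k$ is continuous in $(p,r)$.

\begin{lemma}\label{lem:replace}
There is a $\Gamma$-invariant Borel probability measure $\Prob$ on $X$ such that almost surely, for all $p \in \Mt$, all $0 < r \leq 1$, and all $k = 1,\ldots,n$, we have
\[
v_{k-1}(p,r) \leq v_k(p,r) - v_k(p,r-h).
\]
\end{lemma}

\begin{proof}
Let $\mathcal{P}_n$ be the set of invariant Borel probability measures on $X$. It is weak-$*$ compact, and it is nonempty because the tuple with all pieces empty is a fixed point. The condition $x \in Z_k$ is open in $(\xi,x)$, so by Fatou's lemma $\Vol(Z_k \cap F)$ is lower semicontinuous on $X$. Its expectation is therefore lower semicontinuous on $\mathcal{P}_n$. For $k = n,\ldots,1$ in turn, let $\mathcal{P}_{k-1}$ be the set of measures in $\mathcal{P}_k$ that minimize $\E\Vol(Z_{k-1}\cap F)$. Each of these sets is compact and nonempty. We choose $\Prob \in \mathcal{P}_0$.

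By continuity it is enough to consider countably many pairs $(p,r)$, so we may fix $k$, $p$, and $r$. By invariance we may assume that $B = B(p,r)$ lies in $K$. Let $B' = \{x : d(p,x) \leq r-h\}$, and define the random variables
\[
D_\gamma = v_{k-1}(\gamma p,r) - v_k(\gamma p,r) + v_k(\gamma p,r-h).
\]
We must show that $D_e \leq 0$ almost surely.

Sample $\xi$ from $\Prob$, and independently toss a fair coin for each element of $\Gamma$. For each $\gamma$, the number of elements $\beta$ such that $\beta B$ meets $\gamma B$ is the same finite number $N$. Call $\gamma$ \term{selected} if $D_\gamma > 0$ and, among these $N$ elements, $\gamma$ shows heads and all the others show tails. The selected balls $\gamma B$ are disjoint. Remove all of them from all pieces of $U^k$, and then add $\gamma B'$ to $U^k_\gamma$ for each selected $\gamma$. The result is a packing, because $\gamma B' \subseteq \gamma K$ and all the other new pieces lie outside $\gamma B$. We leave the other $n-1$ packings as they are.

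This rule is equivariant. It is also Borel, since each new piece depends on finitely many selections and is formed by intersecting with a closed set and adding a compact set. So the new tuple has an invariant law. That law lies in $\mathcal{P}_k$, because $Z_n,\ldots,Z_k$ have not changed.

The set $Z_{k-1}$ changes only inside the selected balls. Inside a selected $\gamma B$ it becomes $Z_k \cap \gamma(B \setminus B')$, so its volume there drops by $D_\gamma$. Let $\chi_\gamma$ be the old minus the new indicator function of $Z_{k-1} \cap \gamma B$ if $\gamma$ is selected, and zero otherwise. Invariance gives $\E\chi_\gamma(x) = \E\chi_e(\gamma^{-1}x)$, so $\E\Vol(Z_{k-1}\cap F)$ drops by
\[
\sum_\gamma \E\int_F \chi_\gamma = \E \int_{\Mt} \chi_e = 2^{-N}\, \E\bigl[(D_e)_+\bigr].
\]
Because $\Prob \in \mathcal{P}_{k-1}$, this cannot be positive.
\end{proof}

Integrating $n$ times bounds the volume of $Z_0$ in each ball, and that bound forces the clusters to be small.

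\begin{lemma}\label{lem:volume}
Let $\Prob$ be as in Lemma~\ref{lem:replace}. Almost surely, for all $p \in \Mt$ and $0 < r \leq 1$, we have
\begin{equation}\label{eq:ball}
\int_{Z_0} \bigl(r - d(p,x)\bigr)_+^n\, dx \leq n!\, h^n\, V(p,r).
\end{equation}
If $h$ is small enough in terms of $M$, $V_1$, and $\varepsilon$, then almost surely every cluster lies in the ball of radius $\varepsilon$ around each of its points.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:replace} gives, for $0 < r \leq 1$,
\[
\int_0^r v_{k-1}(p,s)\,ds \leq \int_{r-h}^r v_k(p,s)\,ds \leq h\, v_k(p,r).
\]
So the $n$-fold iterated integral of $v_0(p,\cdot)$ from $0$ to $r$ is at most $h^n v_n(p,r) = h^n V(p,r)$. By Fubini's theorem this iterated integral is $\frac{1}{n!}$ times the left side of~\eqref{eq:ball}.

Because $M$ is compact, there is $b > 0$ such that $V(x,s) \geq bs^n$ for all $x$ and all $0 < s \leq 1$. Suppose that a cluster contains $p$ and does not lie in $B(p,\varepsilon)$. Being connected, it has a point at distance $2j\delta = j\varepsilon h$ from $p$ for each integer $0 \leq j \leq 1/h$. The balls of radius $\delta$ around these points are disjoint and lie in $Z_0 \cap B(p,\frac12)$. Using~\eqref{eq:ball} with $r = 1$ we obtain
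\[
b\,\delta^n / h \leq v_0(p,\tfrac12) \leq 2^n\, n!\, h^n\, V_1.
\]
This says that $b\,\varepsilon^n \leq 4^n\, n!\, V_1 h$, which is false for small $h$.
\end{proof}

\section{Main proof}\label{sec:proof}

We now use~\eqref{eq:ball} in both directions: to show that the balls around a contributing cluster are large, and to show that no ball holds too many contributing clusters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\varepsilon$, take $h$ and $\Prob$ as in Lemma~\ref{lem:volume}, and discard the invariant null set on which its conclusions fail. For $x \in W$ let $C(x)$ be the cluster of $x$, and let $H$ be the union of the clusters of volume at least $\ell^n$. The condition that $x$ and $p$ are joined by a path in $W$ is open in $(\xi,x,p)$, so the quantities below are measurable.

Let $c$ be a cocycle, and write $\omega = f\, d\!\Vol$. The function $f(\xi,x)$ is $\Gamma$-invariant by Lemma~\ref{lem:form}, and it is bounded because it is bounded on $X \times F$. By Lemma~\ref{lem:degree} it vanishes almost everywhere outside $W$. Let $\bar{f}(x)$ be the average of $f$ over $C(x)$ for $x \in W$, and zero otherwise. We apply~\eqref{eq:transport} to
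\[
m(x,p) = \E\left[ \frac{f(x)}{\Vol C(x)}\, \mathbf{1}_{\{x \in W,\ p \in C(x)\}} \right],
\]
treating the positive and negative parts of $f$ separately. Together with Lemma~\ref{lem:form}, this gives $\langle c,\alpha_*[M]\rangle = \E\int_F f = \E\int_F \bar{f}$. By Lemma~\ref{lem:degree} the function $\bar f$ vanishes outside $H$, so
\begin{equation}\label{eq:pairing}
\langle c, \alpha_*[M]\rangle = \E \int_{H \cap F} \bar{f}.
\end{equation}
If $x \in H$, then $C(x)$ is a subset of $Z_0 \cap B(x,\varepsilon)$ of volume at least $(1-\varepsilon)^n h^n$. So~\eqref{eq:ball}, centered at $x$, gives
\begin{equation}\label{eq:large}
V(x,r) \geq (1-\varepsilon)^n\, \frac{(r-\varepsilon)^n}{n!} \qquad \text{for } x \in H \text{ and } \varepsilon \leq r \leq 1.
\end{equation}

Suppose first that $V_1 < \frac{1}{n!}$, and choose $\varepsilon$ with $V_1 < (1-\varepsilon)^{2n}/n!$. Then~\eqref{eq:large} with $r = 1$ shows that $H$ is empty. By~\eqref{eq:pairing}, every cocycle, bounded or not, vanishes on $\alpha_*[M]$. So this class is zero in $H_n(B\Gamma;\mathbb{R}) = H_n(B\Gamma;\mathbb{Q}) \otimes \mathbb{R}$, and hence in $H_n(B\Gamma;\mathbb{Q})$. Theorem~\ref{thm:duality} gives $\Vert M\Vert_\Delta = 0$.

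Now let $V_1$ and $\varepsilon$ be arbitrary. For $x \in H$, the bound~\eqref{eq:large} and the beta integral give
\[
\int_{\Mt} \bigl(1 - d(x,p)\bigr)_+^n\,dp = \int_0^1 n(1-r)^{n-1}\, V(x,r)\,dr \geq (1-\varepsilon)^{3n} \frac{n!}{(2n)!}.
\]
Applying~\eqref{eq:transport} to $m(x,p) = \Prob(x \in H)\,(1-d(x,p))_+^n$, and then~\eqref{eq:ball} with $r=1$, we find
\begin{align*}
(1-\varepsilon)^{3n} \frac{n!}{(2n)!}\, \E\Vol(H\cap F)
&\leq \int_F \E \int_H \bigl(1-d(x,p)\bigr)_+^n\,dx\,dp \\
&\leq n!\,h^n \int_M V(p,1)\,dp.
\end{align*}
If $\Vert c \Vert_\infty \leq 1$, then $\lvert\bar f\rvert \leq (2/\ell)^n$ by Lemma~\ref{lem:degree}. Since $\ell = (1-\varepsilon)h$, equation~\eqref{eq:pairing} yields
\[
\abs{\langle c,\alpha_*[M]\rangle} \leq (2/\ell)^n\, \E\Vol(H\cap F) \leq \frac{2^n (2n)!}{(1-\varepsilon)^{4n}} \int_M V(p,1)\,dp.
\]
Letting $\varepsilon \to 0$ and applying Theorem~\ref{thm:duality} proves the first inequality of Theorem~\ref{thm:main}. The second follows from $(2n)! \leq 4^n (n!)^2$.
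\end{proof}

\end{document}
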